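\documentclass{article}

\usepackage{amsmath,amsthm}

\def\Int{\operatorname{Int}}
\def\area{\operatorname{area}}
\def\length{\operatorname{length}}
\def\osc{\operatorname{osc}}
\def\bord{\partial}
\let\bydef\emph

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newenvironment{rems}{\bigskip\emph{Remarks.}\begin{itemize}}{\end{itemize}}
\newenvironment{concrems}{\bigskip\emph{Concluding remarks.}\begin{itemize}}{\end{itemize}}

\def\Rr{\mathbf{R}}
\def\Zz{\mathbf{Z}}
\def\Ss{\mathbf{S}}
\def\calF{\mathcal{F}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of Maillot's spherical decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Maillot's theorem that an orientable
Riemannian $3$-manifold, complete and of bounded geometry, has a locally
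finite spherical decomposition if spheres of bounded area generate its
second homotopy group. The proof uses no least area surfaces, and it
shows that the curvature bound can be dropped.
\end{abstract}

\section{Introduction}

Kneser~\cite{kneser} proved that a compact orientable $3$-manifold can be
cut along finitely many $2$-spheres into pieces that are irreducible once
capped off. For an open manifold one hopes for a locally finite family of
spheres with the same property, but examples of Scott~\cite{scott} and
Maillot~\cite{maillot:examples} show that there may be none. Geometric
hypotheses can rule out such examples. Uniformly positive scalar curvature
is one of them (see~\cite{bbm,wang,bgs} and the references there); it also
forces all the pieces to be compact. In~\cite{maillot:spherical}, Maillot
found a hypothesis that allows noncompact pieces: $\pi_2$ should be
generated by spheres of bounded area for some complete metric of bounded
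geometry, that is, with bounded sectional curvature and positive
injectivity radius.

His proof is the only one we know of. It triangulates the manifold with
uniformly bi-Lipschitz simplices, deforms spheres so as to turn area
bounds into combinatorial ones, adapts the theory of least area spheres of
Meeks-Yau~\cite{my} and Jaco-Rubinstein~\cite{jr}, and ends with a
transfinite induction. The aim of this paper is to give a proof that needs
none of these steps. By the coarea formula, a sphere of bounded area can be
cut into spheres each of which lies in one of a fixed sequence of
overlapping compact shells. In each shell, finitely many disjoint embedded
spheres generate $\pi_2$. The even shells then provide one locally finite
family of disjoint spheres, the odd shells provide another, and
\emph{two} such families can be made disjoint by surgery without losing
local finiteness.

Following~\cite{maillot:spherical}, we write $\hat Y$ for the result of
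gluing a $3$-ball to each boundary sphere of a $3$-manifold $Y$, and call
$Y$ \bydef{weakly irreducible} when each $2$-sphere embedded in $\hat Y$ is
the boundary of a compact contractible submanifold of $\hat Y$.

\begin{theo}[Main Theorem]\label{main}
Let $(M,g)$ be a complete orientable Riemannian $3$-manifold without
boundary whose injectivity radius is positive. Assume that, for some
$C\ge0$, the smooth maps $\Ss^2\to M$ of area at most $C$ generate the
$\pi_1M$-module $\pi_2M$. Then $M$ can be split into weakly irreducible
submanifolds along a locally finite family of pairwise disjoint embedded
$2$-spheres.
\end{theo}

\begin{rems}
\item Theorem~1.1 of~\cite{maillot:spherical} is this statement with the
additional assumption that the sectional curvature is bounded. It is
suggested at the end of that paper that bounded geometry is more than one
needs.
\item We use no result of~\cite{maillot:spherical}. From $3$-manifold
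theory we need only the classical facts (A), (B), (C) stated in
Section~\ref{sec:top}, all three of which the original proof also uses.
The Poincar\'e Conjecture plays no role.
\item The individual tools are old, and our contribution is the way they
are combined. Cutting along short level sets and filling in is a standard
device of metric geometry, see~\cite{gromov}; singular disks are cut along
levels of a smoothed distance function and refilled in~\cite{bgs}.
Surgery on innermost disks goes back to the beginnings of the subject
(cf.~\cite{kneser}). Treating even and odd shells separately is a familiar
trick, found for instance in the proof of de~Rham's theorem
in~\cite{bredon}. Lemma~\ref{compact} is well known
(cf.~\cite{my} and~\cite[\S3.1]{hatcher}), and Proposition~\ref{criterion}
is one half of \cite[Proposition~2.1]{maillot:spherical}, with a different
proof.
\end{rems}

\section{Topological preliminaries}\label{sec:top}

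Manifolds and submanifolds are smooth, corners being rounded when they
appear. Since components can be treated separately, we assume throughout
that $M$ is a connected orientable $3$-manifold without boundary.

A \bydef{singular sphere} is a continuous map $\Ss^2\to M$. For a family
$\calF$ of singular or embedded spheres, $\gen{\calF}$ denotes the
$\pi_1M$-submodule of $\pi_2M$ that it generates. Neither this submodule
nor the truth of a relation $f\in\gen{\calF}$ depends on orientations or
on paths to the basepoint. A \bydef{system} is a locally finite family
$\calS$ of pairwise disjoint embedded $2$-spheres. Its members have
pairwise disjoint product neighborhoods $N_S=S\times[-1,1]$, with
$S=S\times\{0\}$, which form a locally finite family. Deleting their
interiors gives the manifold $M\backslash\calS$, called $M$
\bydef{split along} $\calS$.

We shall use the following classical facts.
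\begin{itemize}
\item[(A)] \emph{The Sphere Theorem} \cite[Theorem~4.3]{hempel}. For every
proper $\pi_1M$-submodule of $\pi_2M$, there is an embedded $2$-sphere
whose class lies outside it.
\item[(B)] \emph{Kneser finiteness} (\cite{kneser}; see
also~\cite{bachman}). For each compact $3$-manifold $K$, there is an upper
bound on the number of pairwise disjoint embedded $2$-spheres in $\Int K$
of which none bounds a ball and no two are parallel.
\item[(C)] A null-homotopic embedded $2$-sphere in $M$ bounds a compact
contractible submanifold~\cite[\S3.1]{hatcher}.\footnote{Here is the usual
argument, which does not need $M$ to be compact. Each lift of the sphere
$\Sigma$ to the universal cover is null-homologous, so it separates and
bounds a compact submanifold. Let $V$ be an innermost such submanifold, so
that $\Int V$ is a component of the preimage of $M-\Sigma$. A deck
transformation preserving $V$ preserves the lift $\bord V$, hence is
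trivial; thus $V$ embeds in $M$. Finally $\pi_1V=1$ by van Kampen's theorem
and $H_2(V)\cong H^1(V,\bord V)=0$, so $V$ is contractible.}
\end{itemize}

Spheres will be cut up as follows. Let $f$ be a singular sphere and
$\Gamma\subset\Ss^2$ a finite union of disjoint circles. Attach an abstract
disk to $\Ss^2$ along each circle, and suppose that $f$ has been extended
to the resulting complex $Z$. The extensions to the disks are called
\bydef{caps}. For each component $P$ of $\Ss^2-\Gamma$, the union $Z_P$ of
$P$ with the disks attached along its frontier is a $2$-sphere. We call the
restrictions $f_P\colon Z_P\to M$ the \bydef{pieces} of $f$.

\begin{lem}\label{cut}
The map $f$ belongs to the submodule generated by its pieces.
\end{lem}

\begin{proof}
Orient each $Z_P$ so that $P$ has the orientation of $\Ss^2$. Every attached
disk occurs in two of the $Z_P$, with opposite orientations, so
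$[\Ss^2]=\sum_P[Z_P]$ in $H_2(Z)$. As $Z$ is simply connected, this also
holds in $\pi_2Z$ by the Hurewicz theorem. Now map $Z$ to $M$.
\end{proof}

\begin{lem}\label{merge}
For any two systems $\calS$ and $\calT$ in $M$, there is a system $\calT'$
whose spheres are disjoint from those of $\calS$ and such that
$\gen{\calT}\subset\gen{\calT'}$.
\end{lem}

\begin{proof}
Make $\calT$ transverse to $\calS$ by moving each of its spheres inside its
own product neighborhood. Each $S\in\calS$ then meets $\bigcup\calT$ in a
finite union of circles $\Gamma_S$, and we can choose $N_S$ so that it meets
$\bigcup\calT$ in $\Gamma_S\times[-1,1]$.

Fix $S$ with $\Gamma_S\neq\emptyset$. Take a disk $D\subset S$ with
$D\cap\Gamma_S=\bord D$ and a number $\epsilon\in(0,1)$, and replace the
annulus $\bord D\times[-\epsilon,\epsilon]$ by the two disks
$D\times\{\pm\epsilon\}$. The spheres remain embedded and pairwise
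disjoint. One of them has been replaced by two, and by Lemma~\ref{cut} it
lies in the submodule that these two generate. Repeat with the remaining
circles of $\Gamma_S$, decreasing $\epsilon$ each time, until none is left.

These finitely many surgeries take place in $N_S$. Since the $N_S$ are
disjoint, we can perform them for all $S\in\calS$ at once; call the result
$\calT'$. A sphere $T\in\calT$ is compact, so it meets only finitely many
$N_S$ and undergoes finitely many surgeries. It is therefore replaced by
finitely many spheres, which miss $\bigcup\calS$, and $T\in\gen{\calT'}$.

It remains to check that $\calT'$ is locally finite. A compact set $X$ meets
finitely many $N_S$. A sphere of $\calT'$ that meets $X$ comes from some
$T\in\calT$ that meets either $X$ or one of these $N_S$, and there are only
finitely many such $T$.
\end{proof}

\begin{lem}\label{compact}
If $K$ is a compact connected orientable $3$-manifold, then some finite
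system in $\Int K$ generates the module $\pi_2(\Int K)$.
\end{lem}

\begin{proof}
We work in $\Int K$, starting from the empty system. Suppose that disjoint
embedded spheres $S_1,\ldots,S_k$ have been chosen and that
$A=\gen{S_1,\ldots,S_k}$ is a proper submodule. By~(A) there is an embedded
sphere $T\notin A$. Lemma~\ref{merge}, applied to $\{S_1,\ldots,S_k\}$ and
$\{T\}$, then gives an embedded sphere $S_{k+1}\notin A$ disjoint from
$S_1,\ldots,S_k$. Since $S_{k+1}\notin A$, it does not bound a ball and is
not parallel to an earlier sphere. By~(B), the process stops.
\end{proof}

\begin{prop}\label{criterion}
If $\calS$ is a system with $\gen{\calS}=\pi_2M$, then every component $Y$
of $M\backslash\calS$ is weakly irreducible.
\end{prop}

\begin{proof}
Fix $y\in Y$. We extend the inclusion $Y\to\hat Y$ to a map
$\phi\colon M\to\hat Y$. Each component of $\bord Y$ is the outer end of a
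half-neighborhood $S\times[0,1]$ or $S\times[-1,0]$, with $S\in\calS$. It
bounds a ball in the connected manifold $\hat Y$, so its inclusion into
$\hat Y$ is homotopic to the constant map $y$. Use such a homotopy to define
$\phi$ on that half-neighborhood, with $\phi(S)=\{y\}$, and send the rest of
$M$ to $y$. By local finiteness, $\phi$ is continuous.

Since $\phi$ is constant on every sphere of $\calS$, it induces the zero map
on $\pi_2M$. Hence every singular sphere in $Y$ is null-homotopic in
$\hat Y$. An embedded sphere in $\hat Y$ can be homotoped off the interiors
of the capping balls into $Y$. So it is null-homotopic, and (C), applied to
$\hat Y$, finishes the proof.
\end{proof}

\section{Slicing spheres in Riemannian 3-manifolds}

Given a function $\rho\colon M\to\Rr$, we define the \bydef{oscillation} of
a singular sphere $f$ to be
$\osc_\rho(f)=\sup(\rho\circ f)-\inf(\rho\circ f)$. The next lemma trades a
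bound on area for a bound on oscillation.

\begin{lem}\label{slice}
Let $g$ be a metric on $M$ with injectivity radius at least
$r\in(0,\infty)$, and let $\rho\colon M\to\Rr$ be smooth and $1$-Lipschitz.
Set $L=(C+1)/r$. Then every smooth map $f\colon\Ss^2\to M$ of area at most
$C$ lies in the submodule generated by the singular spheres of oscillation
less than $2L+2r$.
\end{lem}

\begin{proof}
Adding a small positive multiple of the round metric to $f^*g$, we get a
Riemannian metric $h$ on $\Ss^2$ of area less than $C+1$. With respect to
$h$, both $f$ and $u=\rho\circ f$ are $1$-Lipschitz. The coarea formula
gives
\[
\int_\Rr\length_h\bigl(u^{-1}(t)\bigr)\,dt
=\int_{\Ss^2}|\nabla u|_h\,dA_h\le\area(h)<rL.
\]
By this inequality and Sard's theorem, for each $k\in\Zz$ the interval
$(kL,(k+1)L)$ contains a regular value $t_k$ of $u$ whose level set,
possibly empty, has length less than $r$. As $u$ is bounded,
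$\Gamma=\bigcup_ku^{-1}(t_k)$ is a finite union of disjoint circles.

Let $\gamma\subset u^{-1}(t_k)$ be one of these circles, and let
$x\in\gamma$. The loop $f_{|\gamma}$ lies in the open ball of radius $r$
about $f(x)$. This ball is diffeomorphic to $\Rr^3$, so we can choose a cap
for $\gamma$ inside it. On this cap, $|\rho-t_k|<r$.

If $P$ is a component of $\Ss^2-\Gamma$, then $u(P)$ is connected and
contains none of the chosen values, so it lies in some interval
$(t_k,t_{k+1})$. Thus $\rho\circ f_P$ takes its values in
$(t_k-r,t_{k+1}+r)$, an interval of length less than $2L+2r$. We conclude by
Lemma~\ref{cut}.
\end{proof}

\section{Proof of the Main Theorem}

Let $M$, $g$ and $C$ be as in Theorem~\ref{main}. A Lipschitz function on a
Riemannian manifold can be uniformly approximated by smooth functions, with
an arbitrarily small increase of the Lipschitz constant~\cite{aflr}.
Applying this to half the distance from a fixed point, we get a smooth
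$1$-Lipschitz function $\rho\colon M\to\Rr$, which is proper because $g$ is
complete. By Lemma~\ref{slice}, after dividing $\rho$ by a constant we have:
\begin{itemize}
\item[(*)] $\pi_2M$ is generated by singular spheres $f$ with
$\osc_\rho(f)<1$.
\end{itemize}

By Sard's theorem, we may add a constant to $\rho$ so that every integer is
a regular value. For $n\in\Zz$, the shell
\[
K_n=\rho^{-1}\bigl([n-1,n+1]\bigr)
\]
is then a compact $3$-dimensional submanifold, possibly empty or
disconnected, with interior $\rho^{-1}((n-1,n+1))$. Applying
Lemma~\ref{compact} to each of its finitely many components, we get a finite
system $\calS_n$ in $\Int K_n$ such that every singular sphere in
$\Int K_n$ belongs to $\gen{\calS_n}\subset\pi_2M$. A singular sphere of
oscillation less than $1$ lies in some $\Int K_n$. Hence, by~(*), the
$\calS_n$ together generate $\pi_2M$.

The family of shells is locally finite, and $K_m$ and $K_n$ have disjoint
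interiors when $|m-n|\ge2$. Therefore
\[
\calS_{\mathrm{even}}=\bigcup_{n\text{ even}}\calS_n
\qquad\text{and}\qquad
\calS_{\mathrm{odd}}=\bigcup_{n\text{ odd}}\calS_n
\]
are both systems. Lemma~\ref{merge} provides a system
$\calS'_{\mathrm{odd}}$ whose spheres miss those of $\calS_{\mathrm{even}}$,
with $\gen{\calS_{\mathrm{odd}}}\subset\gen{\calS'_{\mathrm{odd}}}$. Then
$\calS=\calS_{\mathrm{even}}\cup\calS'_{\mathrm{odd}}$ is a system that
generates $\pi_2M$. By Proposition~\ref{criterion}, all components of
$M\backslash\calS$ are weakly irreducible. This proves
Theorem~\ref{main}.\qed

\begin{concrems}
\item The metric served only to establish~(*). The rest of the argument
proves a topological statement: $M$ splits along a system into weakly
irreducible submanifolds as soon as some proper continuous function
$M\to\Rr$ has uniformly bounded oscillation on a family of singular spheres
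generating $\pi_2M$. Indeed, such a function can be uniformly approximated
by a smooth one and then rescaled.
\item This statement also gives the PL version of the theorem recorded at
the end of~\cite{maillot:spherical}. There $M$ is triangulated, and $\pi_2M$
is generated by general position maps $f$ that meet the $1$-skeleton at most
$C$ times. Let $\rho$ be the edge-path distance from a fixed vertex,
extended affinely over the simplices. The preimage under $f$ of the
$2$-skeleton is a graph $G$ with at most $C$ vertices, some of whose
components may be circles. Cut $f$ along the boundary of a thin regular
neighborhood of $G$, capping each circle inside the $3$-simplex that
contains its image. Each piece lies either in one $3$-simplex or in the
union of the $3$-simplices meeting the image of one component of $G$. Its
oscillation is therefore at most $C+3$.
\end{concrems}

\end{document}
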